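# Contracting for Unverifiable Information: The Value of Observing the Experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal buys information from a researcher who privately knows his cost and can make a hidden cost-reducing investment. We determine how much she can lose when she sees neither the experiment nor its result, so that payments depend only on an unverifiable report and the realized state. Suppose that costs are proportional to mutual information, decision payoffs lie in $[0,S]$, and payments are at least $-L$, with the highest cost of one nat as the unit of money. Up to an absolute additive constant, the worst-case loss relative to contracting on the experiment is
$$\ln(1+S)+\max\{\ln(1+S)-L,\,0\}.$$
The bound holds for any number of states, actions and types, and for any type distribution. It is achieved by a menu of pass/fail performance targets with a small profit share. With arbitrary investment opportunities, the worst-case loss is instead of order $\sqrt S$.

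## 1 Introduction

A client who commissions a forecast, an audit or a market study rarely sees the work behind it. She receives a recommendation and later learns how well it performed. She does not know how costly the research was, whether the researcher prepared for it, how carefully he worked, or whether he reported what he found. Often she cannot fine him either.

This paper asks how much it costs her not to see the work. We start from the model of Wang (2026), in which a researcher privately invests, learns his cost, and selects an experiment from a priced menu. The experiment is contractible in that model, and its solution is offered as an upper bound for weaker contracting technologies. How close one can come to that bound is left open.

There is reason to expect a large gap. When pay depends on performance, an efficient researcher who takes a contract meant for an inefficient one can also change the experiment. This double deviation raises his information rent. Limited liability adds a further rent.

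We show that, with mutual-information costs, the gap is only logarithmic in the stakes. If decision payoffs lie in $[0,S]$ and the researcher can lose at most $L$, define
$$\Gamma:=\ln(1+S)+\bigl(\ln(1+S)-L\bigr)^+ .$$
Every contract on experiments can be replaced by a contract on reports and states at a loss of at most $\Gamma+3$ (Proposition 1). No regularity condition is needed, and the guarantee holds however the researcher breaks ties. For example, if $S$ is one million and fines are impossible, the loss is below 31.

The contract sets a target payoff for each state and rewards the researcher if his recommendation meets it. Beating the target earns almost nothing more, so an efficient researcher gains little by changing the experiment. The main step is to show that any experiment can be replaced by targets at a small extra cost. The targets are quantiles of the payoff that the experiment would have delivered in each state.

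The bound is sharp. For every $S$ and $L$, there is a two-type problem in which every contract on reports and states loses at least $\Gamma-8$ (Proposition 2). The first logarithm comes from screening and persists under unlimited liability. The second comes from the liability limit.

The form of the investment matters. The results above use Wang's technology, in which investing shifts the type distribution toward efficient types. With arbitrary investment opportunities, the worst-case loss is of order exactly $\sqrt S$ (Proposition 3).

**Related literature.** Yoder (2022) and Wang (2025, 2026) screen researchers with private costs when either the experiment or its result is verifiable. With two states, Yoder shows that verifying the result is enough. Wang (2025) shows that this equivalence can fail with more states. Here neither is verifiable. Clark and Reggiani (2021), Whitmeyer and Zhang (2022), Sharma, Tsakas and Voorneveld (2025) and Xia (2025) study unverifiable, flexibly acquired information when the cost is known. Osband (1989) allows a private cost in a parametric forecasting model, and Carroll (2019) takes a worst-case view of the researcher's technology. We know of no earlier sharp bound on the loss from unverifiability under screening.

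Contracts that combine adverse selection and moral hazard are usually solved under conditions on the technology and the type distribution (Laffont and Tirole, 1986; Gottlieb and Moreira, 2022; Castro-Pires, Chade and Swinkels, 2024). We do not solve for the exact optimum, but locate its value within $\Gamma+3$ for every decision problem and type distribution. All-or-nothing rewards are known to work well with many projects or rich monitoring data (Laux, 2001; Frick, Iijima and Ishii, 2023). Our argument needs no repetition or independence.

The idea of paying a logarithm to remove the noise from an experiment comes from one-shot channel simulation (Harsha et al., 2010; Li and El Gamal, 2018). Our quantile construction is related to the level-set decomposition of Goc and Flamich (2024). The example in Section 4 borrows its many equally weighted scales from the lower bounds of Braverman and Garg (2014) and Li and El Gamal (2018). The profit share that restores exact incentives is due to Dütting, Roughgarden and Talgam-Cohen (2021).

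Section 2 sets out the model and Section 3 establishes the logarithmic bound. Section 4 shows that it is sharp, Section 5 treats arbitrary investments, and Section 6 concludes. Longer proofs are in the appendix.

## 2 Model Setting

**Overview.** A principal (she) and a researcher (he) are risk neutral. They share a full-support prior $p_0$ on a finite set $\Omega$ with at least two states. The principal chooses an action from a finite set $A$ and receives $u(a,\omega)\in[0,S]$, where $S>0$.

An experiment $\tau$ is a distribution of posteriors with mean $p_0$. Its value and information cost are
$$V(\tau)=\mathbb E_{p\sim\tau}\Bigl[\max_a\sum_\omega p(\omega)u(a,\omega)\Bigr],\qquad C(\tau)=H_0-\mathbb E_{p\sim\tau}[H(p)],$$
where $H$ is entropy in nats and $H_0=H(p_0)$. A researcher of type $\theta$ bears the cost $\theta C(\tau)$. The types are $1=\theta_1>\dots>\theta_n>0$. Setting $\theta_1=1$ only fixes the unit of money.

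**Timeline.** The principal first commits to a contract. The researcher privately decides whether to invest, privately learns his type, and selects an item from the contract. He then runs one experiment.

**Investment.** Without investment, the type has distribution $g$. At a cost $\phi\ge0$, the researcher can replace $g$ by $g'$, where
$$\sum_{i\ge k}g_i'\ \ge\ \sum_{i\ge k}g_i\qquad\text{for every }k.\tag{FOSD}$$
We allow zero probabilities and the case $g'=g$.

**Methods-based contracts.** When the experiment is contractible, a contract assigns an experiment $\chi_i$ and a payment $T_i$ to each type. Write $C_i=C(\chi_i)$, $U_i=T_i-\theta_iC_i$ and $\pi_i=V(\chi_i)-T_i$. The contract must satisfy
$$U_i\ge T_j-\theta_iC_j\quad\text{and}\quad U_i\ge0\qquad\text{for all }i,j.\tag{IC, IR}$$

**Report-based contracts.** Now suppose that the experiment and its result are hidden, while the state is verified after the decision. A *scheme* consists of a finite set of reports $m$, an action $a(m)$ for each report, and payments $t(m,\omega)\ge-L$. The liability limit $L\in[0,\infty]$ is given.

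A *report-based contract* is a finite menu of finite lotteries over schemes. The researcher selects a lottery, sees which scheme is drawn, runs any experiment, and sends any report. Every type must be able to obtain a nonnegative expected payoff from the menu. The *null scheme*, with one report and zero payments, represents not hiring him.

**Principal's problem.** The principal maximizes her expected decision payoff net of payments. Let $V^M$ and $V^R$ be the suprema of this payoff over methods-based and report-based contracts, and over the researcher's best responses, including his investment. Then
$$0\le V^R\le V^M\le S .$$
For the middle inequality, take a report-based contract and offer each type's overall experiment directly, at his expected payment. This menu satisfies (IC, IR) and leaves every rent, and hence the investment incentive, unchanged. We study the gap $V^M-V^R$.

## 3 Analysis

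Throughout, let
$$\kappa:=\ln(1+S),\qquad b:=(\kappa-L)^+,\qquad \Gamma=\kappa+b .$$

Behavior under a scheme is summarized by a *reporting rule* $P=(P_\omega)_{\omega\in\Omega}$, which gives the distribution of the report in each state. The cheapest experiment that generates $P$ has information cost
$$I(P)=\min_q\ \mathbb E_\omega\,\mathrm{KL}(P_\omega\|q),$$
and the minimum is attained at the marginal distribution of the report. We repeatedly use Gibbs' inequality: for distributions $\mu,q$ on a finite set and any function $f$,
$$\mathbb E_\mu[f]-\mathrm{KL}(\mu\|q)\le\ln\mathbb E_q[e^f],\tag{1}$$
with equality exactly when $\mu\propto qe^f$. Together, these facts show that the best payoff of type $\theta$ under a scheme is
$$\max_q\ \theta\,\mathbb E_\omega\ln\sum_mq(m)e^{t(m,\omega)/\theta}.\tag{2}$$
Every optimal rule, with its marginal $q$, satisfies the logit formula of Matějka and McKay (2015):
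$$P_\omega(m)=\frac{q(m)e^{t(m,\omega)/\theta}}{Z(\omega)},\qquad Z(\omega):=\sum_mq(m)e^{t(m,\omega)/\theta}.\tag{3}$$
The resulting payoff is $\theta\,\mathbb E\ln Z$.

### 3.1 Performance targets

**Definition 1 (Tests).** A *test* consists of a finite set of reports, an action $a(m)$ for each report, and a nonempty set $R(\omega)$ of passing reports for each state. Its *cost* and *guarantee* are
$$c=\min_q\ \mathbb E_\omega\ln\frac1{q(R(\omega))},\qquad w=\mathbb E_\omega\min_{m\in R(\omega)}u(a(m),\omega).$$
In a *target test*, the report is a recommended action and $R(\omega)=\{a:u(a,\omega)\ge y(\omega)\}$, where the target $y(\omega)$ is one of the payoffs available in state $\omega$.

The cost of a test is a version of Körner's (1973) graph entropy. A target test has guarantee $\mathbb E[y(\omega)]$. Its cost is at most $H_0$, as one sees by taking $q$ to be the distribution of the full-information action. The test with the lowest targets has cost zero.

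For $x\ge0$, let $F(x)$ be the highest expected guarantee of a lottery over target tests whose expected cost is at most $x$. There are finitely many target tests. Hence $F$ is piecewise linear, concave, non-decreasing and eventually constant, with values in $[0,S]$.

**Lemma 1 (Quantile targets).** *For every experiment $\tau$, there are target tests indexed by $s\in(0,1)$, with costs $c_s$ and guarantees $w_s$, such that*
$$\int_0^1w_s\,ds=V(\tau),\qquad \frac1{1-\sigma}\int_\sigma^1c_s\,ds\le C(\tau)+\ln\frac1\sigma\quad\text{for all }\sigma\in(0,1).\tag{4}$$
*Consequently:*

1. $F(C(\tau)+\kappa)\ge V(\tau)-1$;
2. $\int_0^1F(C(\tau)+1/s)\,ds\ge V(\tau)$.

*Proof.* See Appendix A.1. ∎

In each state, test $s$ asks for the highest payoff that the experiment reaches with probability at least $s$. Dropping the most demanding fraction $\sigma$ of these tests sacrifices at most $\sigma S$ in value. On average, the remaining tests cost at most $\ln(1/\sigma)$ more than the experiment. Balancing these two losses produces the first logarithm.

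We next attach payments to a test so that it behaves almost like a contractible experiment. Let $q^*$ attain its cost $c$, and call $\ell(\omega):=-\ln q^*(R(\omega))$ the *difficulty* of state $\omega$. The test *priced at rate* $r>0$ is the scheme
$$t(m,\omega)=\begin{cases}b+r\,\ell(\omega)&\text{if }m\in R(\omega),\\ b-\kappa&\text{otherwise.}\end{cases}\tag{5}$$
Since $b-\kappa=-\min\{L,\kappa\}$, this scheme respects the liability limit.

**Lemma 2 (Pricing a test).** *Under (5):*

1. *the rule $P_\omega=q^*(\,\cdot\mid R(\omega))$ always passes, has $I(P)\le c$, and earns the expected payment $b+rc$;*
2. *no type $\theta\le1$ can obtain more than $b+(r-\theta)^+c+\frac1{1+S}$.*

*Proof.* Part 1 holds because $\mathrm{KL}(P_\omega\|q^*)=\ell(\omega)$ and $\mathbb E\ell=c$.

For part 2, first let $\theta\le r$ and put $\varepsilon=e^{-\kappa/\theta}\le1/(1+S)$. Then $e^{-r\ell(\omega)/\theta}\le q^*(R(\omega))$, so for every $q$,
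$$\sum_mq(m)e^{(t(m,\omega)-b)/\theta}\le q(R(\omega))e^{r\ell(\omega)/\theta}+\varepsilon\le e^{r\ell(\omega)/\theta}\,(1+\varepsilon)\,\tilde q(R(\omega)),$$
where $\tilde q=(q+\varepsilon q^*)/(1+\varepsilon)$. The definition of $c$ gives $\mathbb E\ln\tilde q(R(\omega))\le-c$. By (2), the payoff is at most $b+(r-\theta)c+\theta\ln(1+\varepsilon)$, which proves the bound. If $\theta>r$, the payoff is no greater than that of a researcher with cost parameter $r$, to whom the first case applies. ∎

Paying in proportion to difficulty matters. Under a flat reward, the researcher could profit by giving up in the states where passing is hard.

### 3.2 Replicating a screening contract

We now replace each experiment in a methods-based contract by a lottery over priced tests that requires at most $x$ additional nats.

**Lemma 3 (Replication).** *Let $(\chi,T)$ satisfy (IC, IR), and let $x>0$. There exist a report-based contract containing the null scheme, a prescribed behavior for each type, and numbers $0=\Delta_1\le\dots\le\Delta_n\le x$ such that:*

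1. *type $i$ obtains at least $U_i+\Delta_i+b$ from the prescribed behavior, and at most $U_i+\Delta_i+b+\frac1{1+S}$ from any behavior;*
2. *when type $i$ behaves as prescribed, the principal obtains between $F(C_i+x)-T_i-x-b$ and $S$.*

*Proof.* See Appendix A.2. ∎

The prescribed behavior is only approximately optimal. A profit share deals with all remaining deviations at once.

**Lemma 4 (Profit sharing).** *Take a report-based contract containing the null scheme. Suppose that some strategy, including the investment decision, is within $\delta>0$ of optimal for the researcher and gives the principal $\Pi\le S$. For $\gamma\in(0,1]$, replace every payment by*
$$(1-\gamma)\,t(m,\omega)+\gamma\,u(a(m),\omega).$$
*The result is a report-based contract under which every best response gives the principal at least $\Pi-\gamma S-\delta/\gamma$. In particular, $V^R\ge\Pi-2\sqrt{\delta S}$.*

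*Proof.* Since $u\ge0$, the liability limit still holds, and the modified null scheme ensures participation.

Let the given strategy yield the researcher $U$ under the old payments. Let a best response to the new payments yield the researcher and the principal $\hat U$ and $\hat\Pi$ under the old payments. Optimality gives $\hat U+\gamma\hat\Pi\ge U+\gamma\Pi$, while $\hat U\le U+\delta$. Thus $\hat\Pi\ge\Pi-\delta/\gamma$, and the principal receives
$$(1-\gamma)\hat\Pi\ge\Pi-\gamma S-\delta/\gamma.$$
For the last claim, take $\gamma=\sqrt{\delta/S}$ if $\delta\le S$. If $\delta>S$, the claimed bound is negative. ∎

### 3.3 The loss from unverifiability

**Proposition 1 (Logarithmic loss).** *For every methods-based contract that gives the principal $\Pi$, there is a report-based contract under which every best response gives her at least $\Pi-\Gamma-3$. Hence*
$$V^M-V^R\ \le\ \ln(1+S)+\bigl(\ln(1+S)-L\bigr)^++3 .$$

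*Proof.* See Appendix A.3. ∎

The proof applies Lemma 3 with $x=\kappa$ and adds a profit share of $1/(1+S)$. The extra rent $\Delta_i$ is larger for more efficient types, so it can only encourage investment. If the original contract deters investment, we first modify it so that investment would not hurt the principal.

The bound also transfers predictions about investment. Let $V_I$ and $V_{NI}$ be the best methods-based payoffs with and without investment.

**Corollary 1 (Investment decisions).** *Suppose $|V_I-V_{NI}|>\Gamma+3$. In every report-based outcome that gives the principal at least $V^M-\Gamma-3$, the researcher invests if and only if $V_I>V_{NI}$.*

*Proof.* By the argument for $V^R\le V^M$, a report-based outcome yields at most $V_I$ with investment and at most $V_{NI}$ without it. ∎

To illustrate, take $N$ independent copies of a decision problem, with additive payoffs and investment cost $N\phi$. A joint experiment costs at least the sum of its $N$ marginal experiments. Averaging these, and mixing with full information if needed, gives a single-copy experiment with exactly $1/N$ of the cost and at least $1/N$ of the value. Product experiments give the converse. Thus $V_I$, $V_{NI}$ and the first-best investment threshold are multiplied by $N$, whereas $\Gamma=O(\ln N)$. For large $N$, the underinvestment and overinvestment examples of Wang (2026) therefore survive hidden experiments, hidden results and limited liability.

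**Remark 1 (Other contracting technologies).** If $L=0$, it suffices that the state be verified with some positive probability, independently of everything else. The principal divides each payment by that probability and pays nothing without verification. If the posterior $p$ is verifiable instead of the state, she can replace each scheme by the payment rule $p\mapsto\max_m\mathbb E_p[t(m,\omega)]$. Incentives are unchanged in both cases. Proposition 1 therefore also covers rare audits and menus of results-based contracts.

## 4 An Example: Both Logarithms Are Necessary

If the cost is known and liability is unlimited, the principal loses nothing, because she can sell the decision problem to the researcher. We now show that two types already generate the full loss in Proposition 1.

Fix $S\ge3$, and let $W=S/2$ and $N=\lfloor S/(4\ln2)\rfloor$. The state $\omega=(\omega',\omega'')$ is uniform on $\{0,1\}^N\times\{0,1\}$. An action $a=(a',a'')$ is a guess of the state. Let $D$ be $\ln2$ times the length of the longest common initial segment of $a'$ and $\omega'$, and set
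$$u(a,\omega)=2D+W\cdot\mathbf 1\{a''=\omega''\}.$$
The highest payoff is $\bar u=2N\ln2+W\le S$. The types $\theta_1=1$ and $\theta_2=1/(N+1)$ are equally likely, and $g'=g$.

In words, the principal wants an estimate of a number, and each further correct digit is equally valuable to her. She also wants the answer to one important yes-or-no question.

**Proposition 2 (Sharpness).** *For every $L\in[0,\infty]$, the example satisfies $V^M-V^R\ge\Gamma-8$. Hence, for every $S>0$ and every $L$, the supremum of $V^M-V^R$ over all environments of Section 2 lies in $[\Gamma-8,\ \Gamma+3]$.*

*Proof.* See Appendix A.4. ∎

The estimate accounts for the first logarithm. With a contractible experiment, the principal can ask the inefficient type for an estimate whose number of correct digits is spread almost evenly between $0$ and $N$. To induce this when the experiment is hidden, she must pay more for more accurate estimates. The efficient type can then take the same contract, learn the state, and collect the top payment every time. The principal must either concede that rent or buy an estimate of predictable accuracy, which costs about $\ln N$ more for the same value.

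The yes-or-no question accounts for the second logarithm. An error probability of order $1/S$ requires a pay difference of about $\ln S$ between right and wrong answers. Fines can supply at most $L$ of this difference. The rest is a rent paid to both types.

## 5 Extension: Arbitrary Investment Opportunities

### 5.1 Framework

The researcher now chooses from any finite set of investment options. Each option consists of a type distribution and a nonnegative cost, and at least one option is free. The distributions need not be ordered. One project might, for instance, lower average cost while another raises the chance of a breakthrough. Contracts and the values $V^M$ and $V^R$ are defined as before.

### 5.2 Main result

**Proposition 3 (Square-root loss).** *Fix $S>0$ and $L\in[0,\infty]$.*

1. *In every environment, $V^M-V^R\le7\sqrt S+2$.*
2. *In some environment with three types and two investment options, $V^M-V^R\ge\sqrt S/100-12$.*

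*Proof.* See Appendix A.5. ∎

Under (FOSD), the extra rents needed to implement hidden experiments push investment in a harmless direction. Without that ordering, they can attract the researcher to an option that the principal dislikes. Offsetting even a bounded extra rent may then cost an amount of order $\sqrt S$. The loss remains a vanishing fraction of the stakes.

## 6 Concluding Remarks

With mutual-information costs, we have determined the worst-case value of contracting on the experiment up to an additive constant under ordered investment. With arbitrary investment opportunities, we have determined its order of growth.

**Two assumptions.** The proofs rely on mutual information through Gibbs' inequality, and we make no claim for other posterior-separable costs. They also require that something be verifiable eventually, as in Remark 1. In addition, the bounds are additive, so they say little when the whole decision is worth only a few nats. The lower bounds cover all menus and lotteries, but not mechanisms that interact with the researcher while he learns.

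**Takeaways.** When information is valuable relative to the logarithm of the stakes, the methods-based optimum is a good approximation to what a principal can achieve without observing the research. She can solve the simpler screening problem first and then convert its experiments into performance targets. Fines larger than $\ln(1+S)$ improve her worst-case guarantee by at most a constant.

## Appendix A: Omitted Proofs

### A.1 Proof of Lemma 1

Write $C=C(\tau)$ and $V=V(\tau)$. Let $P_\omega$ be the distribution, in state $\omega$, of the principal's optimal action after observing $\tau$. Let $q$ be its marginal. Then the expected decision payoff under $P$ is $V$, and $\mathbb E_\omega\mathrm{KL}(P_\omega\|q)\le C$.

*Step 1: the tests.* Define the targets
$$y_s(\omega):=\max\{y:P_\omega(u(\cdot,\omega)\ge y)\ge s\}.$$
If $s$ is uniform on $(0,1)$, then $y_s(\omega)$ has the distribution of $u(a,\omega)$ under $P_\omega$. Hence $\int_0^1w_s\,ds=V$.

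*Step 2: their costs.* Fix $\omega$. For $a$ in the support of $q$ and $s\in(0,1)$, put
$$\lambda(a):=-\ln q\bigl(u(\cdot,\omega)\ge u(a,\omega)\bigr),\qquad\lambda_s:=-\ln q\bigl(u(\cdot,\omega)\ge y_s(\omega)\bigr).$$
The function $s\mapsto\lambda_s$ is non-increasing. For uniform $s$, it has the distribution of $\lambda$ under $P_\omega$.

We have $q(\lambda\ge v)\le e^{-v}$ for all $v\ge0$. Indeed, if the set $\{\lambda\ge v\}$ is nonempty, let $a$ be an element with the lowest payoff. The set is contained in $\{u(\cdot,\omega)\ge u(a,\omega)\}$, which has $q$-probability $e^{-\lambda(a)}\le e^{-v}$.

Fix $\sigma$, and set $z=\lambda_\sigma$ and $k=1/(1-\sigma)$. Since $k/(k-1)=1/\sigma$,
$$\mathbb E_q\,e^{k\min\{\lambda,z\}}\le1+\int_0^zke^{(k-1)v}\,dv\le\frac{e^{(k-1)z}}\sigma .$$
Inequality (1) now gives
$$k\Bigl(\sigma z+\int_\sigma^1\lambda_s\,ds\Bigr)=k\,\mathbb E_{P_\omega}\min\{\lambda,z\}\le\mathrm{KL}(P_\omega\|q)+(k-1)z+\ln\frac1\sigma .$$
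The terms in $z$ cancel because $k\sigma=k-1$. Using $q$ in Definition 1 shows that $c_s\le\mathbb E_\omega\lambda_s$. Averaging over $\omega$ therefore proves (4).

*Step 3: part 1.* Draw $s$ uniformly from $(\sigma,1)$, with $\sigma=1/(1+S)$. This lottery has expected cost at most $C+\kappa$. Its expected guarantee is at least $V-\sigma S\ge V-1$.

*Step 4: part 2.* Let $f(s)$ be the right derivative of $F$ at $C+1/s$. By concavity,
$$w_s\le F(c_s)\le F(C+1/s)+f(s)\,(c_s-C-1/s).$$
The function $f$ is a non-decreasing step function that vanishes near zero. Up to finitely many points, it is thus a nonnegative combination of indicators of intervals $(\sigma,1)$ with $\sigma>0$. By (4),
$$\int_\sigma^1(c_s-C-1/s)\,ds\le(1-\sigma)\ln\frac1\sigma-\ln\frac1\sigma\le0 .$$
Integrating the bound on $w_s$ proves part 2. ∎

### A.2 Proof of Lemma 3

For $z\in[0,H_0]$, let $h(z)=\min\{z+x,H_0\}$. This function is positive and non-decreasing, and $0\le h(z)-z\le x$. Write $h_i=h(C_i)$.

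*Step 1: tests.* For each $i$, take a lottery over target tests that attains $F(C_i+x)$. Its expected cost is at most $h_i$.

Consider also the test in which the report is a state, only the true state passes, and the action is optimal for the reported state. This test has cost $H_0$ and the highest possible guarantee. Mixing it in gives a lottery with expected cost exactly $h_i$ and expected guarantee at least $F(C_i+x)$.

*Step 2: rents.* Incentive compatibility implies $C_1\le\dots\le C_n$ and
$$U_k-U_{k-1}=(\theta_{k-1}-\theta_k)z_k\qquad\text{for some }z_k\in[C_{k-1},C_k].$$
Define
$$\Delta_i=\sum_{k=2}^i(\theta_{k-1}-\theta_k)\bigl(h(z_k)-z_k\bigr),\qquad U_i'=U_i+\Delta_i,\qquad T_i'=U_i'+\theta_ih_i .$$
Then $\Delta_i$ is non-decreasing in $i$ and $0\le\Delta_i\le(1-\theta_i)x$. It follows that $T_i'\le T_i+x$.

For $i<j$,
$$U_j'-U_i'=\sum_{k=i+1}^j(\theta_{k-1}-\theta_k)h(z_k)\in\bigl[(\theta_i-\theta_j)h_i,\ (\theta_i-\theta_j)h_j\bigr].$$
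Together with $U_i'\ge0$, these bounds give
$$U_i'\ge(T_j'-\theta_ih_j)^+\qquad\text{for all }i,j.\tag{6}$$

*Step 3: the menu.* Item $i$ is the lottery from Step 1, with every test priced at the rate $r_i=T_i'/h_i\ge\theta_i$. Add the null scheme. Prescribe that type $i$ select item $i$ and use the rule in Lemma 2(1).

He is then paid $b+T_i'\ge0$ in expectation and acquires at most $h_i$ nats in expectation, so he obtains at least $b+U_i'$. He always passes, which proves part 2.

By Lemma 2(2) and (6), any behavior after selecting item $j$ gives him at most
$$b+(r_j-\theta_i)^+h_j+\frac1{1+S}\le b+U_i'+\frac1{1+S}.$$
The null scheme gives him at most zero. This proves part 1. ∎

### A.3 Proof of Proposition 1

*Step 1: a contract that does not induce investment.* In this case we first modify the contract so that $\pi_1\le\dots\le\pi_n$, without lowering any $\pi_i$. Wang (2026) obtains this ordering for the optimal screening contract by ironing. A direct argument suffices here.

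Keep item $k$ if and only if $\pi_k\ge\pi_j$ for all $j<k$. Let type $i$ take the highest-indexed of his best remaining items, denoted $j(i)$. Item 1 is kept, so participation holds.

Costs $C_k$ are non-decreasing in $k$. A type who weakly prefers a higher-indexed item to a lower-indexed one therefore shares that preference with all more efficient types. This has two consequences. First, $j(i)$ is non-decreasing. Second, if $k$ is the last kept index with $k\le i$, then $j(i)\ge k$, because type $k$ weakly prefers item $k$ to every lower item.

Net payoffs are non-decreasing along the kept items, and $\pi_k\ge\pi_i$. Thus $\pi_{j(i)}$ is non-decreasing in $i$ and is at least $\pi_i$. By (FOSD), the modified contract yields at least $\Pi$ under both $g$ and $g'$.

*Step 2: replication.* Apply Lemma 3 with $x=\kappa$. Use the original contract if it induces investment, and the modified contract otherwise. Prescribe an investment decision that is optimal for the rents $U_i+\Delta_i$.

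If the original contract induces investment, we can and do prescribe investment, since $\sum_i(g_i'-g_i)\Delta_i\ge0$ by (FOSD). Otherwise, Step 1 covers either decision. In both cases, the expectation of $\pi_i$ under the prescribed decision is at least $\Pi$.

By Lemma 3(1), the prescribed strategy is within $1/(1+S)$ of optimal. By Lemmas 3(2) and 1(1), it gives the principal at least $\Pi-1-\kappa-b$ and at most $S$. Lemma 4 with $\delta=\gamma=1/(1+S)$ loses at most $2$ more. ∎

### A.4 Proof of Proposition 2

Full information costs the efficient type $\theta_2H_0=\ln2<1$.

*Step 1: a methods-based contract.* Ask type 1 to learn $\omega''$ exactly and to generate $a'$ with probability proportional to $e^D$, given $\omega'$. By symmetry, $a'$ is uniformly distributed. For every $\omega'$,
$$2^{-N}\sum_{a'}e^{D}=\sum_{k=0}^{N-1}2^{-k-1}2^k+1=1+\frac N2 .$$
The equality case of (1) shows that this experiment costs $C_1=\mathbb ED-\ln(1+N/2)+\ln2$. Its value is at least $2\,\mathbb ED+W$.

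Pay $T_1=C_1$. Assign full information to type 2 and pay $T_2=C_1+\theta_2(H_0-C_1)\le C_1+1$. This contract satisfies (IC, IR), so
$$V^M\ge\frac{\bar u+W}2+\ln\Bigl(1+\frac N2\Bigr)-\ln2-\frac12 .\tag{7}$$

*Step 2: an inequality for all reporting rules.* Take any scheme and any rule $P$ with marginal $q$. Put
$$j(\omega):=\max_{m:\,q(m)>0}\ln\frac{P_\omega(m)}{q(m)}\ge0,\qquad J:=\mathbb E\,j(\omega).$$
We claim that
$$2\,\mathbb ED\le I(P)+J+4+\ln2 .\tag{8}$$

For $0\le k\le N$, let $Q_k(\omega')$ be $2^k$ times the $q$-probability that $a'(m)$ agrees with $\omega'$ in its first $k$ digits. Under the uniform prior, $(Q_k)$ is a nonnegative martingale with $Q_0=1$. Let $\rho=\ln\max_kQ_k\ge0$. Doob's maximal inequality gives $\Pr(\rho\ge v)\le e^{-v}$, so $\mathbb E\rho\le1$.

Fix $\omega$ and let $z=j(\omega)+\rho(\omega')$. For $v\ge0$, we have $q(D\ge v)\le e^{\rho-v}$, and hence $P_\omega(D\ge v)\le e^{z-v}$. Therefore
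$$\mathbb E_{P_\omega}(D-z)^+\le1,\qquad\mathbb E_q\,e^{2\min\{D,z\}}\le1+\int_0^z2e^{\rho+v}\,dv\le2e^{\rho+z}.$$
Applying (1) to $2\min\{D,z\}$ yields
$$2\,\mathbb E_{P_\omega}D\le\mathrm{KL}(P_\omega\|q)+j(\omega)+2\rho+2+\ln2 .$$
Averaging over $\omega$ proves (8).

*Step 3: rents under one scheme.* Let $P$ be optimal for type 1, with payoff $U=\mathbb E\ln Z$. By (3), on the support of $q$,
$$t(m,\omega)=\ln\frac{P_\omega(m)}{q(m)}+\ln Z(\omega).$$
Type 2 can learn the state and send the best report. He therefore obtains at least $U+J-1$ from this scheme.

Let $\epsilon=\Pr(a''\ne\omega'')$ under $P$. If $L<\infty$, we claim that
$$\epsilon\ge\tfrac14e^{-L-U}.\tag{9}$$
Since $U\ge-L$, this is immediate when $\epsilon>1/4$. Otherwise, each value of $a''$ has $q$-probability at least $1/2-\epsilon\ge1/4$. The liability limit and (3) give $P_\omega(m)\ge q(m)e^{-L}/Z(\omega)$. Hence $\epsilon\ge\frac14e^{-L}\,\mathbb E[1/Z]$, and Jensen's inequality proves (9).

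*Step 4: an arbitrary contract.* Fix a report-based contract and a best response, with rents $U_1,U_2\ge0$. From now on, let $I$, $J$, $\mathbb ED$ and $\epsilon$ denote averages over the schemes faced by type 1. Inequality (8) survives averaging, and $U_2\ge U_1+J-1$. By Jensen's inequality, (9) holds with $U=U_1$.

The principal pays type 1 the amount $I+U_1$ and pays type 2 at least $U_2$. Her payoff is at most
$$\tfrac12\bigl[2\,\mathbb ED+W(1-\epsilon)-I-U_1\bigr]+\tfrac12[\bar u-U_2]\le\frac{\bar u+W}2+\frac{5+\ln2}2-\Bigl(\frac{W\epsilon}2+U_1\Bigr).$$
Let $\xi=\ln(W/8)-L$. The last bracket is nonnegative. If $L<\infty$, (9) shows that it is also at least $e^{\xi-U_1}+U_1\ge1+\xi$. Comparing with (7),
$$V^M-V^R\ge\ln(1+N/2)+(1+\xi)^+-3-\tfrac32\ln2 .$$

Now $1+N/2\ge(1+S)/(8\ln2)$, so the first term is at least $\kappa-1.8$. For $S\ge3$, we have $1+\ln(S/16)\ge\kappa-2.1$, so the second term is at least $b-2.1$. Since $3+\frac32\ln2<4.1$, the gap is at least $\Gamma-8$.

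For $S<3$, the bound $\Gamma-8$ is negative and holds in every environment. The upper bound on the supremum is Proposition 1. ∎

### A.5 Proof of Proposition 3

*Part 1.* Fix a methods-based contract, and let $g$ be the type distribution under the option it induces. Apply Lemma 3 with any $x>0$. Since $0\le\Delta_i\le x$, choosing the same option and behaving as prescribed is within $x+1/(1+S)$ of optimal. Lemma 4 gives
$$V^R\ge\sum_ig_i\bigl[F(C_i+x)-T_i\bigr]-x-b-2\sqrt{xS}-2 .$$
For $x\le S$, this implies
$$V^R\ge\sum_ig_i\bigl[F(C_i+x)-T_i\bigr]-b-2-3\sqrt{xS}.$$
The same inequality holds for $x>S$, because its right side is then negative.

Set $x=1/s$ and integrate over $s\in(0,1)$. By Lemma 1(2),
$$V^R\ge\sum_ig_i\pi_i-b-2-6\sqrt S .$$
Finally, $b\le\ln(1+S)\le\sqrt S$.

*Part 2.* The bound is negative for $S<96$, so assume $S\ge96$.

*Step 1: the environment.* Put
$$d=10^4,\quad\eta=\sqrt{6/S}\le\tfrac14,\quad W=\frac4{\eta^2},\quad\zeta=\frac{1/2+\eta}{4\eta},\quad\Lambda=\frac{\zeta\ln d}{1/2-\eta}\le\frac7\eta .$$
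Choose an integer $N$ with $\ln N\ge2W$. The state $(\omega',\omega'')$ is uniform on $\{1,\dots,N\}\times\{1,\dots,d\}$. An action is a guess of the state, and
$$u(a,\omega)=W\cdot\mathbf 1\{a'=\omega'\}+\Lambda\cdot\mathbf 1\{a''=\omega''\}\le6/\eta^2=S .$$
The types are $(1,\ 1/2,\ 1/H_0)$.

Let $\tau_0$ be the experiment that reports $\omega''$ correctly with probability $\alpha_0=d/(2d-1)$ and reports each wrong value with probability $1/(2d-1)$. Its cost $C_0\le\ln d<10$ satisfies
$$\alpha_0\ln d-C_0=\ln(2-1/d)>0.69 .$$

The first investment option is free and gives the type distribution $(\frac12-\eta,\,0,\,\frac12+\eta)$. The second costs $C_0/4$ and gives $(0,\frac12,\frac12)$. The first is optimal for the researcher if and only if
$$\eta\,(U_3-U_1)\ge\tfrac12(U_2-U_1)-\tfrac14C_0 .\tag{10}$$

*Step 2: a methods-based contract.* Assign $\tau_0$ to types 1 and 2 at the payment $C_0$. Assign full information to type 3 at the payment $C_0+\theta_3(H_0-C_0)\le11$. This satisfies (IC, IR). It also satisfies (10), because $U_1=0$ and $U_2=C_0/2$. Hence
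$$V^M\ge(\tfrac12+\eta)(W+\Lambda)+\zeta(C_0+0.69)-11 .\tag{11}$$

*Step 3: report-based contracts that induce the second option.* For any reporting rule, Fano's inequality gives $\Pr(a'=\omega')\ln N\le I(P)+\ln2$. Thus
$$W\Pr(a'=\omega')\le I(P)/2+1.$$
Participation requires that types 1 and 2 be paid at least $I(P)/2$ in expectation. The principal's payoff from either type is therefore at most
$$\Lambda\Pr(a''=\omega'')+1 .\tag{12}$$
Under the second option, she obtains at most $\frac12(W+\Lambda)+\frac12(\Lambda+1)$. This falls short of (11) by at least
$$\eta W-\Lambda/2-12\ge\frac1{2\eta}-12.$$

*Step 4: the rent of type 2.* Take a scheme and a rule $P$ that is optimal for type 1, with marginal $q$. Define
$$j_2(\omega):=\ln\sum_{m:\,q(m)>0}\frac{P_\omega(m)^2}{q(m)},\qquad J_2:=\mathbb E\,j_2(\omega).$$
Substitute (3) for type 1 into (2) for $\theta=1/2$, keeping the same $q$. This shows that type 2 can obtain at least $J_2/2$ more than type 1 from the scheme.

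Let $\alpha(\omega)=P_\omega(a''=\omega'')$ and $\nu(\omega)=d\cdot q(a''=\omega'')$, so that $\mathbb E\nu=1$. We claim that
$$\alpha\ln d-j_2\le\sqrt{\nu/d}\,\ln d+(\ln\nu)^+ .$$
If $\alpha\le\sqrt{\nu/d}$, this follows from $j_2\ge0$. Otherwise $\nu>0$, and the Cauchy–Schwarz inequality gives $j_2\ge\ln(d\alpha^2/\nu)$. The function $\alpha\mapsto\alpha\ln d-\ln(d\alpha^2/\nu)$ is convex on $[\sqrt{\nu/d},1]$. Its endpoint values are $\sqrt{\nu/d}\,\ln d$ and $\ln\nu$, which proves the claim.

Since $\mathbb E\sqrt\nu\le1$ and $(\ln\nu)^+\le\nu/e$, we obtain
$$\Pr(a''=\omega'')\ln d-J_2\le\frac{\ln d}{\sqrt d}+\frac1e<0.47 .\tag{13}$$

*Step 5: report-based contracts that induce the first option.* Average Step 4 over the schemes faced by type 1. Then (13) still holds, and $U_2-U_1\ge J_2/2$. By (10) and $U_1\ge0$,
$$U_3\ge\frac{J_2-C_0}{4\eta}.$$
The principal obtains at most $W+\Lambda-U_3$ from type 3. Using (12) and (13) for type 1, her payoff is at most
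$$(\tfrac12+\eta)(W+\Lambda)-\zeta(J_2-C_0)+\zeta(J_2+0.47)+1 .$$
This falls short of (11) by at least $\zeta/5-12\ge1/(40\eta)-12$.

Under either option, the shortfall is thus at least $1/(40\eta)-12\ge\sqrt S/100-12$. ∎
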